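\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremMain}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\fa}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}

\title[Straightening laws for Veronese subrings]{On straightening laws for Veronese subrings of Stanley--Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
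We prove that, over an infinite field, every Veronese subring of a discrete algebra with straightening laws (ASL) is a homogeneous ASL, on an explicit poset. This was known for polynomial rings, by work of Conca, and for the second Veronese subring, by work of Constantinescu. The construction also solves, in every rank, the problem of finding a poset with the combinatorial properties that a Veronese subring of an ASL requires. For arbitrary simplicial complexes we find the exact threshold: the $r$-th Veronese subrings of all $d$-dimensional Stanley--Reisner rings are homogeneous ASLs if and only if $r\ge d$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Algebras with straightening laws were introduced by De Concini, Eisenbud and Procesi \cite{Ei,DEP} as a common framework for Grassmannians, Schubert varieties and determinantal rings (see also \cite{BV}). We work with the homogeneous version of this notion. Let $K$ be a field, $A$ a standard graded $K$-algebra, and $(g_q)_{q\in Q}$ a family of elements of $A_1$ indexed by a finite poset $Q$. A \textit{standard monomial} is a product $g_{q_1}\cdots g_{q_m}$ with $q_1\le\dots\le q_m$ and $m\ge0$. We call $A$ a \textit{homogeneous algebra with straightening laws (ASL) on $Q$} if
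\begin{itemize}
\item[(A1)] the standard monomials form a $K$-basis of $A$;
\item[(A2)] for incomparable $p,q\in Q$, each standard monomial $g_ug_v$ ($u\le v$) in the expansion of $g_pg_q$ satisfies $u<p$ and $u<q$.
\end{itemize}
All ASLs in this paper are homogeneous. The basic ASL on a poset $\Pi$ is the \textit{discrete} one,
$$K[\Pi]=K[x_v\mid v\in\Pi]/(x_ux_v\mid u,v\text{ incomparable}),$$
and every other ASL on $\Pi$ degenerates to it.

The $r$-th \textit{Veronese subring} of a standard graded algebra $R$ is $R^{(r)}=\bigoplus_{m\ge0}R_{rm}$, with $R_r$ placed in degree one. Even for a polynomial ring, the monomials of degree $r$ do not in general generate $R^{(r)}$ as an ASL. Conca overcame this by using products of generic linear forms \cite{Co}:

\begin{theorem}[Conca]\label{conca}
Every Veronese subring of a polynomial ring over an infinite field is an ASL.
\end{theorem}

A polynomial ring is the discrete ASL on a chain. In view of Theorem~\ref{conca}, Constantinescu \cite{Cs} studied the following question.

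\begin{question}\label{q}
Let $A$ be an ASL on a poset $\Pi$. Is $A^{(r)}$ an ASL, and on which poset?
\end{question}

He gave a positive answer for $r=2$ when $A$ is discrete or is a Hibi ring \cite{Hi}. He also showed that the Veronese modules of a polynomial ring are modules with straightening laws. For arbitrary $r$ and $\dim A\le3$, he constructed a poset with the combinatorial properties needed to support an ASL structure on $A^{(r)}$. To our knowledge, the discrete case of Question~\ref{q} has remained open for $r\ge3$, and in higher dimension no general candidate for the poset was known.

We settle the discrete case, and we extend the result to the Stanley--Reisner ring $K[\Delta]$ of any simplicial complex.

\begin{theoremMain}
Let $K$ be an infinite field and let $r,d\ge1$.
\begin{itemize}
\item[$i$)] For every finite poset $\Pi$, the ring $K[\Pi]^{(r)}$ is an ASL.
\item[$ii$)] The ring $K[\Delta]^{(r)}$ is an ASL for every $(d-1)$-dimensional simplicial complex $\Delta$ if and only if $r\ge d$.
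\end{itemize}
\end{theoremMain}

Part $ii$) is the combination of Theorems~\ref{high} and~\ref{low}. Part $i$) follows from the explicit statement below, which is the subject of Section~\ref{study}. We write $[n]=\{1,\dots,n\}$, with $[n]=\emptyset$ for $n\le0$. \textit{Admissible} linear forms are defined in Definition~\ref{adm}; general linear forms are admissible.

\begin{theorem}\label{discrete}
Let $\Pi^{(r)}$ be the set of pairs $(C,S)$, where $C$ is a nonempty chain of $\Pi$, $S\se[r-1]$ and $|S|=|C|-1$. Order it by
$$(C,S)\le(C',S')\iff S\se S'\ \text{ and }\ C'\se C\cup\{v\in\Pi\mid v>\max C\}.$$
If $\ell_1,\dots,\ell_{r-1}\in K[\Pi]_1$ are admissible, then $K[\Pi]^{(r)}$ is an ASL on $\Pi^{(r)}$ with generators
$$g_{C,S}=\prod_{v\in C}x_v\prod_{j\in[r-1]\setminus S}\ell_j .$$
\end{theorem}

As an application, we obtain the candidate poset for Question~\ref{q} in every dimension (Corollary~\ref{poset}):
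\begin{center}
\textit{For every ASL $A$ on $\Pi$, the rings $A^{(r)}$ and $K[\Pi^{(r)}]$ have the same\\ Hilbert function, dimension and depth.}
\end{center}
We also extend Constantinescu's results on Veronese modules and on second Veronese subrings (Propositions~\ref{msl} and~\ref{twosided}). Beyond this, we make no claim about Question~\ref{q} for algebras that are not discrete.

Section~\ref{pre} contains a criterion for a Veronese subring to be an ASL, some background on local cohomology, and the first properties of $\Pi^{(r)}$. In Section~\ref{study} we verify the criterion for $\Pi^{(r)}$ and draw consequences. Section~\ref{general} treats arbitrary complexes and closes with a discussion of the hypotheses.

\section{Preliminaries}\label{pre}

\subsection{Some results on straightening laws}

The \textit{rank} of a poset is the largest cardinality of a chain. Let $A$ be an ASL on $Q$. By (A1), the rings $A$ and $K[Q]$ have the same Hilbert function, so $\dim A=\rank Q$. By (A2),
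\begin{equation}\label{minzero}
g_pg_q=0\quad\text{if $q$ is minimal and }p\not\ge q.
\end{equation}
If $\Omega\se Q$ is closed under going down, then the ideal $(g_p\mid p\in\Omega)$ is spanned by the standard monomials with a factor in $\Omega$, and the quotient by this ideal is an ASL on $Q\setminus\Omega$ \cite[Proposition 5.1]{BV}.

Our criterion is an elementary one, in the spirit of the principal radical systems of Hochster and Eagon \cite{HE}. It allows us to work in $R$ rather than in $R^{(r)}$.

\begin{definition}\label{system}
Let $R$ be a standard graded $K$-algebra. A \textit{straightening system of degree $r$} on $R$ consists of a finite poset $Q$, elements $g_q\in R_r$ and proper homogeneous ideals $\fa_q\subset R$ $(q\in Q)$ such that:
\begin{itemize}
\item[(S1)] $\fa_q\se\fa_p$ if $p\ge q$;
\item[(S2)] $g_p\in\fa_q$ if $p\not\ge q$;
\item[(S3)] $g_q$ is a nonzerodivisor on $R/\fa_q$;
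\item[(S4)] $g_q\fa_q\se(g_p\mid p<q)$;
\item[(S5)] $|Q|=\dim_KR_r$.
\end{itemize}
\end{definition}

\begin{lemma}\label{criterion}
Given a straightening system of degree $r$ on $R$, the ring $R^{(r)}$ is an ASL on $Q$ with generators $g_q$. Moreover, for each $q\in Q$, the standard monomials all of whose factors are $\ge q$ are linearly independent modulo $\fa_q$.
\end{lemma}

\begin{proof}
We prove both independence statements by induction on the length $m$ of the standard monomials. For $m=0$ they hold because the ideals $\fa_q$ are proper. Let $f$ be a nontrivial linear combination of standard monomials of length $m\ge1$. Grouping the terms by their least factor, write $f=\sum_pg_pf_p$, where $f_p$ involves only factors $\ge p$. Choose $p$ maximal such that the combination $f_p$ is nontrivial. Then $f\equiv g_pf_p$ modulo $\fa_p$ by (S2). By induction $f_p\notin\fa_p$, so $f\notin\fa_p$ by (S3). In particular $f\ne0$. If all factors occurring in $f$ are $\ge q$, then $p\ge q$, and $f\notin\fa_q$ by (S1).

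It now follows from (S5) that the $g_q$ form a basis of $R_r$. We claim:
\begin{itemize}
\item[$(*)$] for $q\in Q$ and $f\in R_{rm}$, the product $g_qf$ is a linear combination of standard monomials whose least factor is $\le q$.
\end{itemize}
We use induction on $m$, and for fixed $m$ on $q$. The case $m=0$ is clear. Let $m\ge1$. By the case $m-1$ we may assume that $f$ is a standard monomial, with least factor $p$. If $p\ge q$, then $g_qf$ is standard. Otherwise $f\in\fa_q$ by (S2), and (S4) gives $g_qf=\sum_{u<q}g_uf_u$ with $f_u\in R_{rm}$. Induction on $q$ completes the proof of $(*)$. Thus (A1) holds.

Finally, let $p$ and $q$ be incomparable. By (S2), (S4) and $(*)$, the product $g_pg_q$ is a combination of standard monomials whose least factor is $<q$. The same holds with $p$ in place of $q$. Since the expansion is unique, (A2) follows.
\end{proof}

\subsection{Stanley--Reisner rings and local cohomology}

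Let $\Delta$ be a finite simplicial complex. We write $x_F=\prod_{v\in F}x_v$. The ring $K[\Delta]$ is the quotient of the polynomial ring on the vertices by the ideal $(x_F\mid F\notin\Delta)$. Thus $K[\Pi]$ is the Stanley--Reisner ring of the order complex of $\Pi$, whose faces are the chains. Counting monomials by their support gives, for $r\ge1$,
\begin{equation}\label{count}
\dim_KK[\Delta]_r=\sum_{\emptyset\ne F\in\Delta}\binom{r-1}{|F|-1}.
\end{equation}
We denote by $H^i_\mm$ local cohomology with respect to the homogeneous maximal ideal. For the next formula see \cite[Theorem 5.3.8]{BH}.

\begin{lemma}[Hochster's formula]\label{hochster}
For every $i$,
$$\sum_j\dim_KH^i_\mm(K[\Delta])_j\,t^j=\sum_{F\in\Delta}\dim_K\tilde H_{i-|F|-1}(\lk_\Delta F;K)\Big(\frac{t^{-1}}{1-t^{-1}}\Big)^{|F|}.$$
In particular, $\dim_KH^i_\mm(K[\Delta])_0=\dim_K\tilde H_{i-1}(\Delta;K)$.
\end{lemma}

Local cohomology commutes with passing to Veronese subrings \cite{GW}:
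\begin{equation}\label{gw}
H^i_\mm(R^{(r)})_j\cong H^i_\mm(R)_{rj}.
\end{equation}

Let $A$ be an ASL on $Q$, and take the reverse lexicographic order given by a linear extension of $Q$. By (A1) and (A2), the initial ideal of the defining ideal of $A$ is the square-free ideal defining $K[Q]$. The main theorem of \cite{CV} says that passing to a square-free initial ideal preserves the Hilbert functions of all local cohomology modules. Hence:

\begin{lemma}[Conca, Varbaro]\label{cv}
If $A$ is an ASL on $Q$, then $\dim_KH^i_\mm(A)_j=\dim_KH^i_\mm(K[Q])_j$ for all $i,j$.
\end{lemma}

\begin{definition}\label{adm}
Linear forms $\ell_j=\sum_va_{jv}x_v\in K[\Delta]_1$, $j\in[r-1]$, are \textit{admissible} if $\det(a_{jv})_{j\in S,\,v\in F}\ne0$ whenever $S\se[r-1]$, $F\in\Delta$ and $|S|=|F|$.
\end{definition}

\begin{lemma}\label{cauchy}
Suppose that the vertices of $\Delta$ can be colored with $c$ colors so that adjacent vertices have different colors. If $|K|\ge r-1+c$, then admissible forms exist. For the order complex of $\Pi$ one can take $c=\rank\Pi$.
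\end{lemma}

\begin{proof}
Choose distinct elements $\lambda_1,\dots,\lambda_{r-1},\mu_1,\dots,\mu_c$ of $K$, and put $a_{jv}=1/(\lambda_j-\mu_i)$ if $v$ has color $i$. The minors in question are Cauchy determinants, hence nonzero. In a poset, color $v$ by the largest cardinality of a chain with maximum $v$.
\end{proof}

\subsection{The poset $\Pi^{(r)}$}

For a nonempty chain $C$ of $\Pi$, set
$$U(C)=C\cup\{v\in\Pi\mid v>\max C\}.$$
Then $(C,S)\le(C',S')$ means that $S\se S'$ and $C'\se U(C)$.

\begin{lemma}\label{order}
If $(C,S)\le(C',S')$, then $\max C\le\max C'$ and $U(C')\se U(C)$. The relation $\le$ is a partial order on $\Pi^{(r)}$.
\end{lemma}

\begin{proof}
From $S\se S'$ we get $|C'|\ge|C|$, so $C'$ is not contained in $C\setminus\{\max C\}$. Since $C'\se U(C)$, some element of $C'$ is $\ge\max C$. This gives $\max C\le\max C'$, and then $U(C')\se U(C)$. Transitivity follows, and reflexivity is clear. If also $(C',S')\le(C,S)$, then $S=S'$ and $\max C=\max C'$. Hence $C'\se C$, and $C'=C$ because the cardinalities agree.
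\end{proof}

\begin{example}
Let $\Pi=\{a<b\}$ and $r=3$, so that $K[\Pi]^{(3)}$ is the coordinate ring of the twisted cubic. The generators are
$$x_a\ell_1\ell_2,\qquad x_b\ell_1\ell_2,\qquad x_ax_b\ell_2,\qquad x_ax_b\ell_1.$$
The first is the least element, and the other three are pairwise incomparable. The product of any two of these three is divisible by the first.
\end{example}

\begin{example}
Let $\Pi=\{a<b<c\}$ and $r=2$. Here $S$ is determined by $C$, so we omit it. The maximal chains of $\Pi^{(2)}$ are
$$a<b<c,\qquad a<b<bc,\qquad a<ab<ac,\qquad a<ab<bc.$$
Their number is $4$, the degree of the Veronese surface.
\end{example}

\section{A study of the ring $K[\Pi]^{(r)}$}\label{study}

In this section we prove Theorem~\ref{discrete}. Let $R=K[\Pi]$ and fix admissible forms $\ell_1,\dots,\ell_{r-1}$. The element $g_{C,S}$ has degree $|C|+(r-1-|S|)=r$. Set
$$\fa_{C,S}=(x_v\mid v\notin U(C))+(\ell_j\mid j\in S)\subset R.$$
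When $\Pi$ is a chain, the $g_{C,S}$ are, up to scalars, the Lagrange polynomials that Chung and Yao \cite{CY} attach to hyperplanes in general position. Lemma~\ref{regular} and Lemma~\ref{quotients} below establish (S3) and (S4).

\begin{lemma}\label{regular}
The element $g_{C,S}$ is a nonzerodivisor on $R/\fa_{C,S}$.
\end{lemma}

\begin{proof}
Let $b=\max C$, and let $T$ be the discrete ASL on $\{v\in\Pi\mid v>b\}$, with $T=K$ if this set is empty. Every element of $C$ is comparable with every element of $U(C)$. Therefore $R/(x_v\mid v\notin U(C))$ is the polynomial ring $T[x_v\mid v\in C]$.

The minor with rows $S$ and columns $C\setminus\{b\}$ is nonzero. So the equations $\ell_j=0$, $j\in S$, can be solved for the variables $x_v$, $v\in C\setminus\{b\}$, and
$$R/\fa_{C,S}\cong T[x_b].$$
For the same reason, there is a unique point $\xi\in K^\Pi$ supported in $C$ with $\xi_b=1$ and $\ell_j(\xi)=0$ for all $j\in S$. The image in $T[x_b]$ of a linear form $\lambda$ lies in $\lambda(\xi)x_b+T_1$.

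For $v\in C$ we have $\xi_v\ne0$, because the minor with rows $S$ and columns $C\setminus\{v\}$ is nonzero. For $j\notin S$ we have $\ell_j(\xi)\ne0$, because the minor with rows $S\cup\{j\}$ and columns $C$ is nonzero. Thus every linear factor of $g_{C,S}$ maps to a polynomial in $x_b$ whose leading coefficient is a unit. Such a polynomial is a nonzerodivisor.
\end{proof}

\begin{lemma}\label{quotients}
For $q=(C,S)\in\Pi^{(r)}$ we have $g_q\fa_q\se(g_p\mid p<q)$.
\end{lemma}

\begin{proof}
Let $b=\max C$. We check the two kinds of generators of $\fa_q$.

Let $v\notin U(C)$. If $C\cup\{v\}$ is not a chain, then $x_vg_q=0$. Otherwise $v<b$ and $v\notin C$. Put $D=(C\setminus\{b\})\cup\{v\}$. Since $\max D<b$, we have $C\se U(D)$. Hence $(D,S)<q$, and
\begin{equation}\label{exch1}
x_v\,g_{C,S}=x_b\,g_{D,S}.
\end{equation}

Let $j\in S$. Then $D=C\setminus\{b\}$ is nonempty, and again $C\se U(D)$. Hence $(D,S\setminus\{j\})<q$, and
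\begin{equation}\label{exch2}
\ell_j\,g_{C,S}=x_b\,g_{D,S\setminus\{j\}}.
\end{equation}
The identities \eqref{exch1} and \eqref{exch2} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrete}]
We show that the $g_{C,S}$ and $\fa_{C,S}$ form a straightening system on $R$. Condition (S1) follows from Lemma~\ref{order}. For (S2), suppose that $(C',S')\not\ge(C,S)$. Then there is some $v\in C'\setminus U(C)$ or some $j\in S\setminus S'$. Accordingly $x_v$ or $\ell_j$ divides $g_{C',S'}$, and so $g_{C',S'}\in\fa_{C,S}$. Conditions (S3) and (S4) are Lemmas~\ref{regular} and~\ref{quotients}, and (S5) is \eqref{count}. Now apply Lemma~\ref{criterion}.
\end{proof}

By Lemma~\ref{cauchy}, this proves part $i$) of the Main Theorem. In fact it proves it for every field with at least $r-1+\rank\Pi$ elements.

Suppose that $A$ is an ASL on $\Pi$ and that $A^{(r)}$ is an ASL on some poset. The Hilbert function of $A$ prescribes the rank of this poset and its numbers of multichains. If $A$ is a domain, then \eqref{minzero} also forces a unique minimal element. The poset $\Pi^{(r)}$ meets all these requirements.

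\begin{corollary}\label{poset}
Let $\Pi$ be a finite poset and $K$ any field.
\begin{itemize}
\item[$i$)] For each $m$, the number of multichains with $m$ terms in $\Pi^{(r)}$ equals the number of multichains with $rm$ terms in $\Pi$. The two posets have the same rank and the same number of minimal elements.
\item[$ii$)] If $A$ is an ASL on $\Pi$, then $A^{(r)}$ and $K[\Pi^{(r)}]$ have the same Hilbert function, and so do their local cohomology modules.
\item[$iii$)] $\depth K[\Pi^{(r)}]=\depth K[\Pi]$. In particular, $\Pi^{(r)}$ is Cohen--Macaulay over $K$ if and only if $\Pi$ is.
\end{itemize}
\end{corollary}

\begin{proof}
None of the statements changes under a field extension, so we may assume that $K$ is infinite. The assertions on multichains, rank and Hilbert functions of rings follow from (A1) and Theorem~\ref{discrete}. By the proof of Lemma~\ref{quotients}, a pair $(C,S)$ with $S\ne\emptyset$ is not minimal. So the minimal elements of $\Pi^{(r)}$ are the pairs $(\{a\},\emptyset)$ with $a$ minimal in $\Pi$.

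By Lemma~\ref{cv}, Theorem~\ref{discrete} and \eqref{gw},
\begin{align*}
\dim_KH^i_\mm(K[\Pi^{(r)}])_j&=\dim_KH^i_\mm(K[\Pi])_{rj}\\
&=\dim_KH^i_\mm(A)_{rj}=\dim_KH^i_\mm(A^{(r)})_j.
\end{align*}
This completes $ii$). By Lemma~\ref{hochster}, a nonzero module $H^i_\mm(K[\Pi])$ is nonzero in degree $0$ or in all sufficiently negative degrees. In either case it is nonzero in a degree divisible by $r$, and $iii$) follows.
\end{proof}

We next consider the Veronese modules $M_s=\bigoplus_{m\ge0}R_{rm+s}$. Let $A$ be an ASL on $Q$. Following Bruns \cite{Br}, an $A$-module $M$ is a \textit{module with straightening laws} on a family $(h_q)_{q\in P}$ in $M$, indexed by a finite poset $P$, if there are subsets $\mathcal I(q)\se Q$, closed under going down, with two properties:
\begin{itemize}
\item the products of $h_q$ with the standard monomials having no factor in $\mathcal I(q)$, for $q\in P$, form a $K$-basis of $M$;
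\item $g_ph_q\in\sum_{u<q}Ah_u$ for all $p\in\mathcal I(q)$.
\end{itemize}

\begin{proposition}\label{msl}
For $1\le s<r$, the module $M_s$ is a module with straightening laws on $\Pi^{(s)}$ over the ASL $K[\Pi]^{(r)}$ of Theorem~\ref{discrete}.
\end{proposition}

\begin{proof}
The poset $\Pi^{(s)}$ is the subposet of $\Pi^{(r)}$ defined by $S\se[s-1]$. Let $h_q\in R_s$, $q\in\Pi^{(s)}$, be the generators built from $\ell_1,\dots,\ell_{s-1}$. They belong to a straightening system of degree $s$ whose ideals are the same ideals $\fa_q$ as above. Set $\mathcal I(q)=\{p\in\Pi^{(r)}\mid p\not\ge q\}$.

If $p\in\mathcal I(q)$, then $g_p\in\fa_q$, so $g_ph_q\in\sum_{u<q}R_rh_u$ by (S4). Since the $h_q$ span $R_s$, induction on $q$ shows that the prescribed products span $M_s$.

Suppose that $\sum_qh_qf_q=0$ is a nontrivial relation, where $f_q$ is a combination of standard monomials with all factors $\ge q$. Choose $q$ maximal such that $f_q$ is nontrivial. By (S2) and (S3) for the $h_q$ we get $f_q\in\fa_q$. This contradicts the last assertion of Lemma~\ref{criterion}.
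\end{proof}

\section{Straightening laws for $K[\Delta]^{(r)}$}\label{general}

We now turn to arbitrary simplicial complexes. Theorem~\ref{high} deals with the range $r\ge d$ and Theorem~\ref{low} with the range $r<d$. Afterwards we comment on the size of the field and on algebras that are not discrete.

\begin{theorem}\label{high}
Let $\Delta$ be a simplicial complex whose faces have at most $r$ vertices, and let $\ell_1,\dots,\ell_{r-1}\in K[\Delta]_1$ be admissible. Then $K[\Delta]^{(r)}$ is an ASL.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the set of pairs $(F,S)$ such that
$$F\in\Delta,\qquad e:=|F|-|S|\ge1,\qquad S\se[r-e].$$
For such a pair, put
$$g_{F,S}=x_F\prod_{j\in[r-e]\setminus S}\ell_j,\qquad \fa_{F,S}=(x_v\mid v\notin F)+(\ell_j\mid j\in S).$$
Since $e\le|F|\le r$, the degree of $g_{F,S}$ is $|F|+r-e-|S|=r$.

Let $Q\se\mathcal T$ consist of the pairs with $r-e\notin S$, ordered by
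$$(F,S)\le(F',S')\iff F\supseteq F'\text{ and }S\se S'.$$
If $(F,S)\in\mathcal T$ and $r-e\in S$, then $(F,S\setminus\{r-e\})$ lies in $\mathcal T$ and has the same element $g$. By iteration:
\begin{itemize}
\item[$(**)$] for each $(F,S)\in\mathcal T$ there is $S_0\se S$ with $(F,S_0)\in Q$ and $g_{F,S_0}=g_{F,S}$.
\end{itemize}
We verify the conditions of Definition~\ref{system} for $Q$. Condition (S1) is clear.

\medskip\noindent\textbf{(S2):} Let $(F',S')\not\ge(F,S)$ in $Q$, put $e'=|F'|-|S'|$, and suppose that $g_{F',S'}\notin\fa_{F,S}$. Then $F'\se F$ and $S\cap[r-e']\se S'$. Since $(F',S')\not\ge(F,S)$, we have $S\not\se S'$, so $S$ has elements larger than $r-e'$. As $S\se[r-e-1]$, there are at most $e'-e-1$ of them. Hence $|S'|\ge|S|-(e'-e-1)$, that is, $|F'|\ge|F|+1$. This contradicts $F'\se F$.

\medskip\noindent\textbf{(S3):} The ring $K[\Delta]/\fa_{F,S}$ is the quotient of $K[x_v\mid v\in F]$ by the restrictions of the $\ell_j$, $j\in S$, so it is a domain. Since $|S|\le|F|-1$, admissibility shows that these restrictions span a space containing no $x_v$ with $v\in F$, and containing the restriction of no $\ell_j$ with $j\notin S$. Thus $g_{F,S}$ is nonzero in this domain.

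\medskip\noindent\textbf{(S4):} Let $(F,S)\in Q$ and $v\notin F$. If $F\cup\{v\}\notin\Delta$, then $x_vg_{F,S}=0$. Otherwise $e\le|F|\le r-1$, the pair $(F\cup\{v\},S)$ lies in $\mathcal T$, and
$$x_v\,g_{F,S}=\ell_{r-e}\,g_{F\cup\{v\},S}.$$
Similarly, if $j\in S$, then $(F,S\setminus\{j\})\in\mathcal T$ and
$$\ell_j\,g_{F,S}=\ell_{r-e}\,g_{F,S\setminus\{j\}}.$$
In both identities, $(**)$ shows that the last factor equals $g_p$ for some $p<(F,S)$ in $Q$.

\medskip\noindent\textbf{(S5):} Fix a nonempty face $F$. The map $S\mapsto S\cup\{r-e+1,\dots,r-1\}$ is a bijection from $\{S\mid(F,S)\in Q\}$ to the set of $(|F|-1)$-subsets of $[r-1]$. Its inverse removes the longest, possibly empty, interval ending in $r-1$. Now use \eqref{count}.

\medskip
The theorem follows from Lemma~\ref{criterion}.
\end{proof}

\begin{theorem}\label{low}
Let $1\le r<d$, and let $\Delta$ consist of all subsets of $[n]$ with at most $d$ elements. If $n$ is sufficiently large in terms of $d$, then $K[\Delta]^{(r)}$ is not an ASL, over any field $K$.
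\end{theorem}

\begin{proof}
By Ramsey's theorem we may assume that, for every coloring of the $d$-subsets of $[n]$ with $d$ colors, there is a set of $2d$ elements all of whose $d$-subsets have the same color.

Suppose that $A=K[\Delta]^{(r)}$ is an ASL on $Q$, with generators $g_q$. Then $\rank Q=d$. For a face $G$, let $f|_G$ denote the image of $f\in K[\Delta]$ in $K[x_v\mid v\in G]$. We reach a contradiction in three steps.

\medskip\noindent\textbf{Step 1:} For each facet $F$ there is exactly one minimal element $q(F)$ of $Q$ with $g_{q(F)}|_F\ne0$.

Uniqueness follows from \eqref{minzero}, since $K[x_v\mid v\in F]$ is a domain. For existence, note that the quotient of $A$ by all $g_q$ with $q$ minimal is an ASL on a poset of rank $d-1$. It therefore cannot surject onto the $d$-dimensional ring $K[x_v\mid v\in F]^{(r)}$.

\medskip\noindent\textbf{Step 2:} There is a $(d-1)$-sphere $\Sigma\se\Delta$ on whose facets $q(F)$ is constant.

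For each facet $F$, choose a monomial occurring in $g_{q(F)}|_F$. Its degree is $r<d$, so it misses some vertex of $F$, say the $k$-th smallest. Give $F$ the color $k$. Choose $v_1<\dots<v_{2d}$ such that all $d$-subsets of $\{v_1,\dots,v_{2d}\}$ have the same color $k$. Put $P_i=\{v_{2i-1},v_{2i}\}$. Let $\Sigma$ be the complex whose facets contain exactly one element of each $P_i$. It is the boundary of a cross-polytope.

For each facet $F$ of $\Sigma$ we have $g_{q(F)}|_{F\setminus P_k}\ne0$. Let $F$ and $F'$ be facets of $\Sigma$ that differ in one vertex. Then $(F\cup F')\setminus P_k$ has at most $d$ elements,  so it lies in a facet $E$ of $\Delta$. Both $g_{q(F)}|_E$ and $g_{q(F')}|_E$ are nonzero, and Step 1 gives $q(F)=q(F')$. Any two facets of $\Sigma$ are connected by such moves. Hence $q(F)=q$ for a single minimal element $q$ and all facets $F$ of $\Sigma$.

\medskip\noindent\textbf{Step 3:} Let $B=A/(g_p\mid p\not\ge q)$. By \eqref{minzero} and Step 2, each $g_p$ with $p\not\ge q$ restricts to zero on every facet of $\Sigma$. So there is a graded surjection $B\to K[\Sigma]^{(r)}$. Since $\dim B\le d$, it induces a surjection
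$$H^d_\mm(B)_0\longrightarrow H^d_\mm(K[\Sigma]^{(r)})_0 .$$
The target is one-dimensional, by \eqref{gw} and Lemma~\ref{hochster}. On the other hand, $B$ is an ASL on $\{p\in Q\mid p\ge q\}$, and the order complex of this poset is a cone. Lemmas~\ref{cv} and~\ref{hochster} give $H^d_\mm(B)_0=0$, a contradiction.
\end{proof}

Together with Lemma~\ref{cauchy}, Theorems~\ref{high} and~\ref{low} complete the proof of the Main Theorem.

\begin{remark}
The obstruction in Theorem~\ref{low} is not detected by the degrees of a Gr\"obner basis. The Stanley--Reisner ideal of that complex has regularity $d+1$. By a theorem of Eisenbud, Reeves and Totaro \cite{ERT}, over an infinite field $K[\Delta]^{(r)}$ is therefore defined by a quadratic Gr\"obner basis, in suitable coordinates, whenever $r\ge(d+1)/2$.
\end{remark}

\begin{remark}
Some lower bound on $|K|$ is needed in the Main Theorem, already for a chain with two elements. Suppose that $K[x,y]^{(r)}$ is an ASL on $Q$. Then $Q$ has $r+1$ elements and rank two, and it has a least element $q$ by \eqref{minzero}. The quotient by $g_q$ is then $K[y_1,\dots,y_r]/(y_iy_j\mid i\ne j)$, which gives $r$ distinct $K$-rational points of $\mathbb P^1$. So $|K|\ge r-1$ is necessary, while $|K|\ge r+1$ is sufficient by Lemma~\ref{cauchy}.
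\end{remark}

For $r=2$, Lemma~\ref{criterion} also applies to many algebras that are not discrete. Call an ASL on $\Pi$ \textit{two-sided} if the same generators make it an ASL on the opposite poset. Discrete ASLs and Hibi rings are two-sided. So are the Pl\"ucker coordinate rings of Grassmannians, because reversing the order of the columns reverses the poset of maximal minors. The poset and the generators in the next statement are those that Constantinescu \cite{Cs} used for the first two classes.

\begin{proposition}\label{twosided}
Let $R$ be a two-sided ASL on $\Pi$, with generators $x_v$. Then $R^{(2)}$ is an ASL, with generators $g_{a,b}=x_ax_b$, on the poset of intervals $[a,b]$ of $\Pi$ ordered by reverse inclusion.
\end{proposition}

\begin{proof}
Put $\fa_{a,b}=(x_v\mid v\notin[a,b])$. Conditions (S1), (S2) and (S5) are immediate. The ideal $\fa_{a,b}$ is the sum of $(x_v\mid v\not\ge a)$ and $(x_v\mid v\not\le b)$. By two-sidedness, each summand is spanned by the standard monomials having one of its generators as a factor. Hence the standard monomials on $[a,b]$ form a basis of $R/\fa_{a,b}$. Multiplication by $x_ax_b$ maps this basis injectively to itself, which proves (S3).

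For (S4) we may assume, by symmetry, that $v\not\ge a$. Then $x_vx_ax_b$ lies both in $(x_u\mid u<a)$ and in $(x_u\mid u\ge b)$. So each standard monomial $x_{a'}x_wx_{b'}$ ($a'\le w\le b'$) in its expansion has $a'<a$ and $b'\ge b$. It is a multiple of $g_{a',b'}$, and $[a',b']\supsetneq[a,b]$.
\end{proof}

This proof uses both orders, and we do not know whether one of them suffices.

\begin{question}
Over an infinite field, is the second Veronese subring of every ASL an ASL?
\end{question}

\end{document}
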